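\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kX}{\Bbbk\langle\langle X\rangle\rangle}
\newcommand{\kY}{\Bbbk\langle\langle Y\rangle\rangle}
\newcommand{\KY}{K\langle\langle Y\rangle\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\YY}{\mathbb Y}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\Lib}{\mathfrak{Lib}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title[A residue proof of the stabilizer interpretation]{A residue proof of the stabilizer interpretation of double shuffle groups}
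\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enriquez and Furusho proved that Racinet's double shuffle group $\DMR_0$ is, up to two central factors, the stabilizer of the harmonic coproduct. Their proof relies on Racinet's work on the double shuffle Lie algebra and on its integration. We give a short self-contained proof which takes place in the group itself. To a solution of the double shuffle relations we attach a product of three group-like Laurent series, and the theorem follows from the computation of the coproduct of its residue. The Lie algebra version of the theorem, and the fact that $\DMR_0$ is a group, are obtained as consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multiple $L$-values attached to a finite group $\Gamma$ of roots of unity are the sums of the convergent series
$$
\sum_{n_1>\cdots>n_m>0}\frac{\zeta_1^{n_1}\cdots\zeta_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}},
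\qquad k_i\in\mathbb Z_{>0},\quad \zeta_i\in\Gamma .
$$
A product of two such numbers can be expanded either as an iterated integral or as a series. The comparison of the two expansions, extended to the divergent cases, gives the regularized double shuffle relations (\cite{IKZ,Rac}).

Racinet \cite{Rac} expressed these relations as two conditions on a noncommutative series $G\in\kX$. The series $G$ is group-like for the shuffle coproduct, and a corrected projection $G_\star\in\kY$ is group-like for the harmonic coproduct $\Delta_*$. Together with some conditions in degrees $1$ and $2$, they define a set $\DMR_0(\Bbbk)$. He proved that this set is a subgroup of the twisted Magnus group $(\MT(\Bbbk),\circledast)$.

Enriquez and Furusho \cite{EF1} explained this group structure by means of the following objects, whose definitions are recalled in \S\ref{sect:action}:

1) a representation $\Phi\mapsto S^Y_\Phi$ of $\MT(\Bbbk)$ on $\kY$;

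2) a group homomorphism $\Theta:\cG(\Bbbk)\to\MT(\Bbbk)$, where $\cG(\Bbbk)\subset\MT(\Bbbk)$ is the subgroup of exponentials of Lie series;

3) the set $\widetilde{\DMR}_0(\Bbbk):=\{e^{\mu x_1}Ge^{\lambda x_0}\ |\ \lambda,\mu\in\Bbbk,\ G\in\DMR_0(\Bbbk)\}$.

\noindent Through 1) and 2), the group $\cG(\Bbbk)$ acts on the continuous linear maps $\kY\to\kY^{\hat\otimes2}$. Their main result computes the stabilizer of $\Delta_*$.

\begin{thm}[\cite{EF1}, Thm.\ 1.2]\label{thm:main}
For any finite commutative group $\Gamma$ and any commutative $\mathbb Q$-algebra $\Bbbk$,
$$
\widetilde{\DMR}_0(\Bbbk)=\{g\in\cG(\Bbbk)\ |\ (S^Y_{\Theta(g)})^{\otimes2}\circ\Delta_*=\Delta_*\circ S^Y_{\Theta(g)}\}.
$$
\end{thm}

The proof in \cite{EF1} passes through Lie algebras. From \cite{Rac} it takes the fact that the elements of the tangent space $\dmr_0$ act by coderivations (Prop.\ 4.3.1), which depends on a parity property of their depth one coefficients, and the fact that $\DMR_0$ is a group scheme with Lie algebra $\dmr_0$ (Thm.\ I). It adds a case-by-case study of degrees $1$ and $2$, and a comparison between stabilizers in prounipotent groups and in their Lie algebras. For trivial $\Gamma$, the coderivation argument was shortened in the appendix of \cite{Fur}, and the closure of $\dmr_0$ under the Ihara bracket was reproved by mould theory in \cite{SaSch}. Later work has interpreted $\Delta_*$ geometrically (\cite{EF2,Mar}), compared the above stabilizer with a related one (\cite{EF3,Yad}), and treated a linearized analogue (\cite{BY}).

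The purpose of this paper is to prove Thm.\ \ref{thm:main} without any of these results. The operator $S^Y_{\Theta(G)}$ is an algebra automorphism $\alpha$ followed by right multiplication by $G_\star$. The letters of $Y$ are the coefficients of a group-like series $\YY$ in a variable $u^{-1}$, so the problem is to decide when $\alpha(\YY)$ is group-like. We form a Laurent series
$$
F=\Phi(u)\cdot\YY\cdot\ol{\Phi(u)},
$$
whose outer factors are obtained from $G_\star$ by a translation and a reversal. It is group-like as soon as $G_\star$ is. Its polar part is that of $\alpha(\YY)$, up to a correction factor, and its residue is a series in the single letter $y_{1,1}$. {\it For $G\in\DMR_0(\Bbbk)$, the coproduct of this residue forces $F=\alpha(\YY)$.} No parity property is needed beforehand, nothing has to be integrated, and the argument is the same for all $\Gamma$.

Several ingredients are borrowed. The translation invariance in $x_0$ and the use of the antipode come from \cite{Rac}, \S4. Our residue plays the role of the identity $D_f(Y_1)=0$ in the appendix of \cite{Fur}, and our argument may be read as a multiplicative form of the infinitesimal one given in these two references. The crossed product of \S\ref{sect:crossed} and the resulting description of $S^Y$ are due to Yaddaden \cite{Yad} (see \cite{EF2} for trivial $\Gamma$). For trivial $\Gamma$, the product $F$ is a formal version of the three-factor expression of the multitangent functions of Ecalle and Bouillot \cite{Bo}, and Prop.\ \ref{prop:direct} is a form, modulo $\pi^2$, of their reduction to monotangents. In that case, Kawamura and Maesaka \cite{KM} use the series $\Phi(u)$, prove (\ref{eq:shift}), and identify this reduction with the inertia-preserving condition of \cite{EF4}. We thus claim no novelty for the series $F$ itself; our contribution is the direct route from $F$ to Thm.\ \ref{thm:main}. The part of Racinet's theorem concerning the torsors $\DMR_\lambda$ is neither used nor reproved.

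In \S\ref{sect:action}, we reduce the stabilizer condition to a condition on $\alpha$. The series $F$ is studied in \S\ref{sect:F}, and Thm.\ \ref{thm:main} is proved in \S\ref{sect:groups}. In \S\ref{sect:Lie}, we deduce its Lie algebra version (Thm.\ \ref{thm:Lie}).

\section{The action of $\cG(\Bbbk)$ on $\kY$}\label{sect:action}

The definitions of double shuffle theory are collected in \S\ref{sect:notation}. We construct the representation $S^Y$ in \S\ref{sect:crossed} and the homomorphism $\Theta$ in \S\ref{sect:Theta}, where we also reformulate the stabilizer condition (Lemma \ref{lemma:reduction}).

\subsection{The harmonic coproduct and the set $\DMR_0(\Bbbk)$}\label{sect:notation}

Fix a finite commutative group $\Gamma$, written multiplicatively, and a commutative $\mathbb Q$-algebra $\Bbbk$. Set
$$
X:=\{x_0\}\sqcup\{x_\sigma\ |\ \sigma\in\Gamma\},\qquad Y:=\{y_{n,\sigma}\ |\ n\geq1,\ \sigma\in\Gamma\},\qquad y:=y_{1,1}.
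$$
The letters of $X$ have degree $1$, and $y_{n,\sigma}$ has degree $n$. Tensor products are completed for the degree, and all maps are continuous. The coefficient of a word $w$ in a series $P$ is denoted $(P|w)$.

The harmonic coproduct of $\cW:=\kY$ is the algebra morphism given by
$$
\Delta_*(y_{n,\sigma})=y_{n,\sigma}\otimes1+1\otimes y_{n,\sigma}+\sum_{\substack{n'+n''=n,\ n',n''>0\\ \sigma'\sigma''=\sigma}}y_{n',\sigma'}\otimes y_{n'',\sigma''}.
$$
A series $Z$ in $Y$ is called group-like if $\Delta_*(Z)=Z\otimes Z$. The linear map $\pi:\kX\to\cW$ (denoted $\mathbf q\circ\pi_Y$ in \cite{Rac,EF1}) fixes $1$, kills the words ending in $x_0$, and satisfies
$$
\pi(x_0^{n_1-1}x_{\sigma_1}\cdots x_0^{n_r-1}x_{\sigma_r})=y_{n_1,\sigma_1}y_{n_2,\sigma_1^{-1}\sigma_2}\cdots y_{n_r,\sigma_{r-1}^{-1}\sigma_r}.
$$

Let $t_\sigma$ be the algebra automorphism $x_0\mapsto x_0$, $x_\rho\mapsto x_{\sigma\rho}$ of $\kX$, and let $\MT(\Bbbk)$ be the set of series in $\kX$ with constant term $1$. For $\Phi\in\MT(\Bbbk)$, define an algebra automorphism $\aut_\Phi$ of $\kX$ and an operation $\circledast$ by
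$$
\aut_\Phi:\ x_0\mapsto x_0,\quad x_\sigma\mapsto t_\sigma(\Phi)^{-1}x_\sigma t_\sigma(\Phi),\qquad\quad \Phi\circledast H:=\Phi\cdot\aut_\Phi(H).
$$
Then $(\MT(\Bbbk),\circledast)$ is a group acting on $\kX$ by $\circledast$, and the exponentials of Lie series form a subgroup $\cG(\Bbbk)$ (\cite{Rac}, \S3.1). These elementary facts are the only ones that we quote. For $g\in\cG(\Bbbk)$, set
$$
\gamma_g(t):=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n-1}}n(g|x_0^{n-1}x_1)t^n\Big),\qquad
\Theta(g):=\gamma_g(x_1)\cdot g\cdot e^{-(g|x_0)x_0}.
$$
We call $G\in\cG(\Bbbk)$ {\it normalized} if $(G|x_0)=(G|x_1)=0$, and we then set $G_\star:=\gamma_G(y)\pi(G)$.

\begin{defin}[\cite{Rac}, D\'ef.\ 3.2.1, as stated in \cite{EF1}]
$\DMR_0(\Bbbk)$ is the set of normalized $G\in\cG(\Bbbk)$ such that $G_\star$ is group-like and
\begin{equation}\label{eq:low}
(G|x_\sigma)=(G|x_{\sigma^{-1}})\quad\text{for all }\sigma\in\Gamma,\qquad (G|x_0x_1)=0.
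\end{equation}
\end{defin}

\subsection{A crossed product algebra}\label{sect:crossed}

Let $\cV:=\kX\rtimes\Gamma$, so that $\sigma H\sigma^{-1}=t_\sigma(H)$ for $H\in\kX$. It contains the commutative monoid $A:=\{x_0^n\sigma\ |\ n\geq0,\ \sigma\in\Gamma\}$. Since $x_\sigma=\sigma x_1\sigma^{-1}$, the products $a_1x_1\cdots a_rx_1a_{r+1}$, with $r\geq0$ and $a_i\in A$, form a topological basis of $\cV$. We may therefore identify $\cW$ with the subalgebra $\Bbbk\oplus\cV x_1$ by
$$
y_{n,\sigma}=x_0^{n-1}\sigma x_1 .
$$
In particular $y=x_1$. Every $P\in\cV$ has a unique expansion
$$
P=\sum_{a\in A}P_a\,a,\qquad P_a\in\cW .
$$
Rewriting a word in $X$ in the above basis shows that $\pi$ is the restriction of the left $\cW$-linear map $P\mapsto\sum_{\sigma\in\Gamma}P_\sigma$, which we also denote by $\pi$. For $a\in A$, the element $\pi(Pa)$ equals $\pi(P)$ if $a\in\Gamma$, and $0$ otherwise.

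Let $\Phi\in\MT(\Bbbk)$. As $\aut_\Phi$ commutes with the $t_\sigma$, it extends to an automorphism of $\cV$ fixing $\Gamma$. The automorphism $\alpha_\Phi:P\mapsto\Phi\aut_\Phi(P)\Phi^{-1}$ fixes $x_1$ and takes $a\in A$ to $\Phi a\Phi^{-1}$. It thus restricts to an algebra automorphism of $\cW$, with
\begin{equation}\label{eq:alpha}
\alpha_\Phi(ax_1)=\Phi a\Phi^{-1}x_1 .
\end{equation}
For $H\in\kX$, we have $\Phi\circledast H=\alpha_\Phi(H)\Phi=\sum_a\alpha_\Phi(H_a)\Phi a$. Applying $\pi$, we obtain:

\begin{lemma}\label{lemma:SY}
The unique endomorphism $S^Y_\Phi$ of $\cW$ such that $S_\Phi^Y(\pi(H))=\pi(\Phi\circledast H)$ for all $H\in\kX$ is given by $S^Y_\Phi(w)=\alpha_\Phi(w)\pi(\Phi)$.
\end{lemma}

Since $\pi$ is surjective, $\Phi\mapsto S^Y_\Phi$ is a representation of $\MT(\Bbbk)$.

\subsection{The homomorphism $\Theta$ and the stabilizer condition}\label{sect:Theta}

For series $f,k$ in one variable with constant term $1$, the definition of $\circledast$ gives
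\begin{equation}\label{eq:central}
(f(x_1)\Phi k(x_0))\circledast H=f(x_1)(\Phi\circledast H)k(x_0)=\Phi\circledast(f(x_1)Hk(x_0)).
\end{equation}

\begin{lemma}\label{lemma:Theta}
The maps $g\mapsto(g|x_0)$ and $g\mapsto(g|x_0^{n-1}x_1)$ are additive characters of $(\cG(\Bbbk),\circledast)$, and $\Theta$ is a group homomorphism.
\end{lemma}

\begin{proof}
Work modulo the words containing at least two letters other than $x_0$. Then $g\equiv(1+\delta)e^{\lambda x_0}$, where $\lambda=(g|x_0)$ and $\delta$ is linear in the $x_\sigma$, and $\aut_g(H)\equiv e^{-\lambda x_0}He^{\lambda x_0}$. With the same notation for $g'$, we get $g\circledast g'\equiv(1+\delta+\delta')e^{(\lambda+\lambda')x_0}$. As $(g|x_0^{n-1}x_1)=(\delta|x_0^{n-1}x_1)$, this proves the first statement. The second follows from it by (\ref{eq:central}).
\end{proof}

Any $g\in\cG(\Bbbk)$ is uniquely of the form $e^{\mu x_1}Ge^{\lambda x_0}$ with $G$ normalized. The coefficients of $x_0^{n-1}x_1$ in $g$ and $G$ agree for $n\geq2$, so $\Theta(g)=e^{2\mu x_1}\Theta(G)$. Moreover $\pi(\Theta(G))=G_\star$. By (\ref{eq:central}) and Lemma \ref{lemma:SY},
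$$
S^Y_{\Theta(g)}(w)=e^{2\mu y}\,\alpha_{\Theta(G)}(w)\,G_\star .
$$
The factor $e^{2\mu y}$ is group-like, and both outer factors are invertible. Evaluating first at $w=1$, and then cancelling these factors, we obtain:

\begin{lemma}\label{lemma:reduction}
The element $g=e^{\mu x_1}Ge^{\lambda x_0}$ stabilizes $\Delta_*$ if and only if $G_\star$ is group-like and $\alpha_{\Theta(G)}$ commutes with $\Delta_*$.
\end{lemma}

\section{A group-like Laurent series}\label{sect:F}

From now on, $G\in\cG(\Bbbk)$ is normalized, and we set
$$
\Phi:=\Theta(G)=\gamma_G(x_1)G,\qquad \alpha:=\alpha_\Phi,\qquad h(t)=\sum_{d\geq0}h_dt^d:=\gamma_G(t)\gamma_G(-t).
$$
The series $F$ is defined in \S\ref{sect:defF}. We compute its polar part in \S\ref{sect:polar}, and show in \S\ref{sect:grouplike} that it is group-like whenever $G_\star$ is.

\subsection{Construction of $F$}\label{sect:defF}

Let $K:=\Bbbk[\Gamma]((u))$. The basis elements of $\Bbbk[\Gamma]$ are written $[\sigma]$; they are central scalars, to be distinguished from the elements $\sigma\in\cV$. The maps $\alpha$ and $\Delta_*$ extend $K$-linearly to $\KY$. For a series $Z$ with coefficients in $K$, write $Z=Z_++Z_-$, where the regular part $Z_+$ collects the nonnegative powers of $u$. Let $\Res Z$ be the coefficient of $u^{-1}[1]$ in $Z$.

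For $a=x_0^n\sigma\in A$, set $\ul a:=u^n[\sigma]$, and extend this notation linearly. Put
$$
\YY:=1+\sum_{n,\sigma}u^{-n}[\sigma]^{-1}y_{n,\sigma},\qquad\text{so that}\quad \Res(\ul a\,\YY)=ax_1\quad\text{for }a\in A .
$$
The definition of $\Delta_*$ says exactly that $\YY$ is group-like. Since the coefficients of $\YY$ generate $\cW$,
\begin{equation}\label{eq:criterion}
\alpha\text{ commutes with }\Delta_*\iff\alpha(\YY)\text{ is group-like.}
\end{equation}

Let $Z\mapsto\ol Z$ be the $\Bbbk$-linear anti-automorphism of $\KY$ given by
$$
y_{n,\sigma}\mapsto(-1)^ny_{n,\sigma^{-1}},\qquad u\mapsto-u,\qquad[\sigma]\mapsto[\sigma]^{-1}.
$$
It commutes with $\Delta_*$, as one sees on generators. We define
$$
\Phi(u):=\sum_{a\in A}\Phi_a\,\ul a,\qquad F:=\Phi(u)\cdot\YY\cdot\ol{\Phi(u)},\qquad E:=F_+-1 .
$$

The {\it weight} of a monomial $u^i[\sigma]w$ is $i+\deg w$, and similarly in tensor products. The series $F$ and $\alpha(\YY)$ are both equal to $\YY$, which has weight $0$, plus terms of positive weight. Hence $E=\sum_{d\geq1}E_d$, where $E_d$ has weight $d$ and involves only words of degree $\leq d$.

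As $x_\sigma=y_{1,\sigma}\sigma^{-1}$, the weight $1$ component of $\Phi(u)$ is $\varphi:=\sum_\sigma(G|x_\sigma)[\sigma]^{-1}y_{1,\sigma}$. Therefore
$$
E_1=\varphi+\ol\varphi=\sum_\sigma\big((G|x_\sigma)-(G|x_{\sigma^{-1}})\big)[\sigma]^{-1}y_{1,\sigma}.
$$
The series $h$ is even, with $h_0=1$ and $h_2=-(G|x_0x_1)$. This shows:

\begin{lemma}\label{lemma:low}
The conditions (\ref{eq:low}) are equivalent to $E_1=0$ and $h_2=0$.
\end{lemma}

\subsection{The polar part of $F$}\label{sect:polar}

Let $\iota$ be the anti-automorphism of $\cV$ which takes each letter of $X$ to its opposite and $\sigma$ to $\sigma^{-1}$. It takes $G$ to $G^{-1}$, so $\iota(\Phi)=\Phi^{-1}h(x_1)$. For $a\in A$, the image of $\ul a$ under $Z\mapsto\ol Z$ is $\ul{\iota(a)}$. For $w\in\cW$, we have
$$
x_1\ol w=\iota(w)x_1,
$$
since this holds for the generators $w=x_0^{n-1}\sigma x_1$ and is preserved under products. Hence, for $b\in A$,
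\begin{align*}
\Res(\ul b\,F)&=\sum_{a,a'\in A}\Phi_a\Res\big(\ul{ab\,\iota(a')}\;\YY\big)\ol{\Phi_{a'}}
=\sum_{a,a'\in A}\Phi_a\,a\,b\,\iota(a')\,x_1\ol{\Phi_{a'}}\\
&=\Phi\,b\,\iota(\Phi)\,x_1=\Phi b\Phi^{-1}x_1h(x_1)=\alpha(bx_1)h(y),
\end{align*}
the last equality being (\ref{eq:alpha}). These residues are the coefficients of $F_-$, and the case $b=1$ gives $\Res F$. We have proved:

\begin{prop}\label{prop:polar}
One has
$$
F=1+E+(\alpha(\YY)-1)h(y),\qquad\Res F=y\,h(y).
$$
\end{prop}

\subsection{Translation invariance}\label{sect:grouplike}

Extend the scalars of $\cV$ and $\cW$ to $\Bbbk[\Gamma][[u]]$, and let $\tau$ be the algebra endomorphism of $\cV$ given by
$$
x_0\mapsto x_0-u,\qquad x_\sigma\mapsto x_\sigma,\qquad\sigma\mapsto[\sigma]^{-1}\sigma .
$$
It preserves the weight, so it is defined on series, and it maps $\cW$ to itself. It commutes with $\Delta_*$. Indeed, for any polynomial $p$, the coproduct of $w=p(x_0)\sigma x_1$ is
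$$
w\otimes1+1\otimes w+\frac{p(x_0')-p(x_0'')}{x_0'-x_0''}\sum_{\sigma'\sigma''=\sigma}\sigma'x_1\otimes\sigma''x_1,
$$
where $x_0'=x_0\otimes1$ and $x_0''=1\otimes x_0$. The formation of the divided difference commutes with translation of $p$, and $[\sigma'][\sigma'']=[\sigma]$.

A Lie monomial other than $x_0$ is unchanged when a central element is added to $x_0$. As $(G|x_0)=0$, it follows that $\tau(G)=G$, and so
$$
\Phi=\tau(\Phi)=\sum_{a\in A}\tau(\Phi_a)\tau(a).
$$
Apply to both sides the left $\cW$-linear map $\sum_aP_aa\mapsto\sum_aP_a\ul a$. It takes $\tau(x_0^n\sigma)=(x_0-u)^n[\sigma]^{-1}\sigma$ to $1$ if $n=0$, and to $0$ otherwise. Thus
\begin{equation}\label{eq:shift}
\Phi(u)=\tau(\pi(\Phi))=\tau(G_\star).
\end{equation}
If $G_\star$ is group-like, then so are $\Phi(u)$ and $\ol{\Phi(u)}$. Therefore:

\begin{prop}\label{prop:grouplike}
If $G_\star$ is group-like, then $F$ is group-like.
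\end{prop}

\section{Comparison of groups}\label{sect:groups}

In \S\ref{sect:direct}, we show that the conditions (\ref{eq:low}) imply $F=\alpha(\YY)$. In \S\ref{sect:converse}, we show that they hold whenever $\alpha(\YY)$ is group-like. In both subsections, $G_\star$ is assumed to be group-like, so that $F$ is group-like by Prop.\ \ref{prop:grouplike}. The proof of Thm.\ \ref{thm:main} is concluded in \S\ref{sect:conclusion}.

\subsection{The identity $F=\alpha(\YY)$}\label{sect:direct}

Let $d\geq2$ and assume that $E_1=\cdots=E_{d-1}=0$. Set
$$
T:=E_d\otimes\YY+\YY\otimes E_d .
$$
With $L:=1+F_-$, we have $F=L+E$ and
$$
\Delta_*(F)=L\otimes L+(E\otimes L+L\otimes E+E\otimes E).
$$
The weight $d$ component of the bracket is $T$, because the weight $0$ component of $L$ is $\YY$. The term $L\otimes L$ has regular part $1\otimes1$ and residue $\Res F\otimes1+1\otimes\Res F$. Take the regular part and the residue of the weight $d$ component of the above identity. Since $\Res F=yh(y)$, we get
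\begin{align}
T_+&=\Delta_*(E_d),\label{eq:reg}\\
\Res T&=h_d\big((y\otimes1+1\otimes y)^{d+1}-y^{d+1}\otimes1-1\otimes y^{d+1}\big).\label{eq:res}
\end{align}

The coefficients of $T$ are easily read off, as $\YY$ involves only the empty word and single letters. If the word $w$ is not a letter, then
\begin{equation}\label{eq:long}
(\Res T\,|\,w\otimes y_{n,\sigma})=\text{the coefficient of }u^{n-1}[\sigma]w\text{ in }E_d .
\end{equation}
For $n\leq d$, write $(E_d|y_{n,\sigma})=\ell(n,\sigma)u^{d-n}[\sigma]^{-1}$ with $\ell(n,\sigma)\in\Bbbk[\Gamma]$. Then, for $m,n\leq d$,
\begin{equation}\label{eq:letters}
(T\,|\,y_{m,\rho}\otimes y_{n,\sigma})=\big(\ell(m,\rho)+\ell(n,\sigma)\big)u^{d-m-n}[\rho\sigma]^{-1}.
\end{equation}

\begin{lemma}\label{lemma:step}
Let $d\geq2$ and $E_1=\cdots=E_{d-1}=0$.

(a) If $d\geq3$, then $h_d=0$.

(b) If $h_d=0$, then $E_d=0$.
\end{lemma}

\begin{proof}
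(a) In each term of $T$, one of the two words has at most one letter. The coefficient of $y^2\otimes y^{d-1}$ in (\ref{eq:res}) therefore gives $\binom{d+1}2h_d=0$.

(b) By (\ref{eq:res}), $\Res T=0$. By (\ref{eq:long}), $E_d$ then involves only single letters. So (\ref{eq:reg}) and (\ref{eq:letters}) give
$$
\ell(m,\rho)+\ell(n,\sigma)=\ell(m+n,\rho\sigma)\qquad\text{for }m+n\leq d .
$$
Taking $m=n=1$ and summing over $\sigma$, we see that $\ell(1,\rho)$ is an element $\ell$ independent of $\rho$. Then $\ell(n,\sigma)=n\ell$ for all $n\leq d$. By (\ref{eq:letters}), the coefficient of $y_{d,\rho}\otimes y$ in $\Res T$ is $d+1$ times the coefficient of $[\rho]$ in $\ell$. It vanishes for every $\rho$, so $\ell=0$.
\end{proof}

If (\ref{eq:low}) holds, then $E_1=0$ and $h_2=0$ by Lemma \ref{lemma:low}. By induction on $d$, Lemma \ref{lemma:step} gives $E=0$ and $h=1$. Together with Prop.\ \ref{prop:polar}, this yields:

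\begin{prop}\label{prop:direct}
If $G\in\DMR_0(\Bbbk)$, then $\alpha(\YY)=F$. In particular, $\alpha(\YY)$ is group-like.
\end{prop}

\begin{remark}
Statement (a) fails for $d=2$, which is the reason for the condition $(G|x_0x_1)=0$. For trivial $\Gamma$ and $c:=(G|x_0x_1)$, one finds $h_2=-c$ and $E_2=c\,(2y_{2,1}-2uy-3y^2)$. These satisfy (\ref{eq:reg}) and (\ref{eq:res}) for every $c$.
\end{remark}

\subsection{The converse}\label{sect:converse}

\begin{prop}\label{prop:converse}
If $G_\star$ and $\alpha(\YY)$ are group-like, then $G\in\DMR_0(\Bbbk)$.
\end{prop}

\begin{proof}
By Prop.\ \ref{prop:polar},
$$
F-\alpha(\YY)=E+(\alpha(\YY)-1)(h(y)-1).
$$
Suppose that this difference vanishes in weights $<d$, where $d\geq1$, and let $D$ be its component of weight $d$. As $F$ and $\alpha(\YY)$ are group-like and both equal $\YY$ in weight $0$,
\begin{equation}\label{eq:D}
\Delta_*(D)=D\otimes\YY+\YY\otimes D .
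\end{equation}

For $d=1$, we have $D=E_1$. The coefficient of $y_{1,\sigma}\otimes y_{2,1}$ in (\ref{eq:D}) gives $0=(E_1|y_{1,\sigma})u^{-2}$, so $E_1=0$.

We may then take $d=2$, for which $D=E_2+h_2(\YY-1)y^2$. The word $y_{2,1}y$ occurs neither in $D$ nor in $\YY$, so $y_{2,1}y\otimes y$ does not occur in the right-hand side of (\ref{eq:D}). In the left-hand side, it arises only from the term $h_2u^{-2}y_{2,1}y^2$ of $D$, and has coefficient $2h_2u^{-2}$. So $h_2=0$, and Lemma \ref{lemma:low} applies.
\end{proof}

\subsection{Identification of $\widetilde{\DMR}_0(\Bbbk)$ with the stabilizer}\label{sect:conclusion}

Let $g=e^{\mu x_1}Ge^{\lambda x_0}$ with $G$ normalized. By Lemma \ref{lemma:reduction} and (\ref{eq:criterion}), $g$ stabilizes $\Delta_*$ if and only if $G_\star$ and $\alpha(\YY)$ are group-like. By Props.\ \ref{prop:direct} and \ref{prop:converse}, this holds if and only if $G\in\DMR_0(\Bbbk)$. This proves Thm.\ \ref{thm:main}.\qed

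\medskip

In particular, $\widetilde{\DMR}_0(\Bbbk)$ is a group. Its subset $\DMR_0(\Bbbk)$ is the common kernel of the characters $g\mapsto(g|x_0)$ and $g\mapsto(g|x_1)$ of Lemma \ref{lemma:Theta}. We recover the following result of \cite{Rac}:

\begin{cor}\label{cor:group}
$\DMR_0(\Bbbk)$ is a subgroup of $(\cG(\Bbbk),\circledast)$.
\end{cor}

\section{Comparison of Lie algebras}\label{sect:Lie}

The Lie algebra version of Thm.\ \ref{thm:main} is its specialization to the ring of dual numbers (\S\ref{sect:dual}). The usual definition of $\dmr_0$ omits the condition in degree $2$ when $|\Gamma|\geq3$, so we first check in \S\ref{sect:deg2} that this condition is then redundant.

\subsection{The condition in degree $2$ when $|\Gamma|\geq3$}\label{sect:deg2}

\begin{lemma}\label{lemma:deg2}
Let $|\Gamma|\geq3$. If $G_\star$ is group-like and $(G|x_\sigma)=(G|x_{\sigma^{-1}})$ for all $\sigma$, then $(G|x_0x_1)=0$.
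\end{lemma}

\begin{proof}
As $E_1=0$, the formulas of \S\ref{sect:direct} hold with $d=2$. By (\ref{eq:res}) and (\ref{eq:long}), $E_2-3h_2y^2$ involves only single letters. So (\ref{eq:reg}) and (\ref{eq:letters}) give
$$
\ell(1,\rho)+\ell(1,\sigma)=\ell(2,\rho\sigma)+6h_2\delta_{\rho,1}\delta_{\sigma,1}.
$$
Summing over $\sigma$, we see that $\ell(1,\rho)=\ell+6h_2\delta_{\rho,1}/|\Gamma|$ for some $\ell$ independent of $\rho$. Choose $\rho,\sigma$ such that $\rho$, $\sigma$ and $\rho\sigma$ all differ from $1$. The equations for the pairs $(\rho,\sigma)$ and $(\rho\sigma,1)$ give $2\ell=\ell(2,\rho\sigma)=2\ell+6h_2/|\Gamma|$. Hence $h_2=0$.
\end{proof}

\subsection{Specialization to dual numbers}\label{sect:dual}

Let $\Lib(X)$ be the free Lie algebra on $X$ over $\mathbb Q$, and let $\Bbbk=\mathbb Q[\varepsilon]/(\varepsilon^2)$. For $\psi\in\Lib(X)$, and for $\phi\in\mathbb Q\langle X\rangle$ without constant term, the formulas
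$$
\Theta(1+\varepsilon\psi)=1+\varepsilon\,\theta(\psi),\quad
(1+\varepsilon\phi)\circledast H=H+\varepsilon\,s_\phi(H),\quad
S^Y_{1+\varepsilon\phi}=\mathrm{id}+\varepsilon\,s^Y_\phi
$$
define the maps $\theta$, $s$ and $s^Y$ of \cite{EF1}. The Ihara bracket is $\langle\psi_1,\psi_2\rangle:=s_{\psi_1}(\psi_2)-s_{\psi_2}(\psi_1)$, and
$$
\mathfrak{stab}(\Delta_*):=\{\psi\in\Lib(X)\ |\ (s^Y_{\theta(\psi)}\otimes\mathrm{id}+\mathrm{id}\otimes s^Y_{\theta(\psi)})\circ\Delta_*=\Delta_*\circ s^Y_{\theta(\psi)}\}.
$$
Thus $\psi\in\mathfrak{stab}(\Delta_*)$ if and only if $1+\varepsilon\psi$ stabilizes $\Delta_*$.

If $(\psi|x_0)=(\psi|x_1)=0$, define $\psi_*$ by $(1+\varepsilon\psi)_\star=1+\varepsilon\psi_*$. The space $\dmr_0$ consists of those $\psi$ of this kind for which $\psi_*$ is primitive for $\Delta_*$ and
\begin{itemize}
\item $(\psi|x_\sigma)=(\psi|x_{\sigma^{-1}})$ for all $\sigma\in\Gamma$, if $|\Gamma|\geq3$;
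\item $(\psi|x_0x_1)=0$, if $|\Gamma|\leq2$.
\end{itemize}
The first condition is automatic when $|\Gamma|\leq2$, and it implies the second when $|\Gamma|\geq3$ by Lemma \ref{lemma:deg2}. So $\psi\in\dmr_0$ if and only if $1+\varepsilon\psi\in\DMR_0(\Bbbk)$. Thm.\ \ref{thm:main} now gives:

\begin{thm}[\cite{EF1}, Thm.\ 3.10]\label{thm:Lie}
For any finite commutative group $\Gamma$,
$$
\mathfrak{stab}(\Delta_*)=\dmr_0\oplus\mathbb Qx_0\oplus\mathbb Qx_1 .
$$
\end{thm}

Finally, over $\mathbb Q[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$, the commutator of $1+\varepsilon_1\psi_1$ and $1+\varepsilon_2\psi_2$ for $\circledast$ is $1+\varepsilon_1\varepsilon_2\langle\psi_1,\psi_2\rangle$. From Cor.\ \ref{cor:group}, we thus recover a second result of \cite{Rac}:

\begin{cor}
The space $\dmr_0$ is closed under the Ihara bracket.
\end{cor}

\end{document}
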